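\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}_\Lambda}
\newcommand{\FT}{\mathbb{FT}_\Lambda}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
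\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}

\title[Tropical matrix groups over ordered groups]{Sch\"utzenberger groups versus maximal subgroups of tropical matrices over ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tropical matrices, maximal subgroups, Sch\"utzenberger groups, 2-closed groups}

\begin{document}

\begin{abstract}
We classify the Sch\"utzenberger groups and the maximal subgroups of matrices over the tropical semiring of an arbitrary non-zero linearly ordered abelian group $\Lambda$, with or without $-\infty$. This extends Aird's classification for $\Lambda=\R$; for $\Lambda=\Z$, non-split central extensions appear. We then determine, for every $n$ and $\Lambda$, the least $N$ such that each Sch\"utzenberger group of $n\times n$ matrices is isomorphic to a maximal subgroup of $N\times N$ matrices. Over the reals it is $n$ for $n\le 6$, it is $18$ for $n=10$, and it is $2n$ for all other $n$. In particular, the two classes of groups first differ at $n=7$, which answers a question of Aird.
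\end{abstract}

\maketitle

\section{Introduction}

Every linearly ordered abelian group $\Lambda$ gives a tropical semiring $\T=\Lambda\cup\{-\infty\}$, whose sum is the maximum and whose product is the addition of $\Lambda$. Omitting $-\infty$ gives the finitary semiring $\FT$. The case $\Lambda=\R$ underlies max-linear algebra \cite{Butkovic}, while $\Z$ and other value groups arise from valued fields \cite{MS}. Throughout, $\Lambda$ is non-zero, and isomorphisms are isomorphisms of abstract groups.

Over $\R$, the groups inside tropical matrix semigroups are well understood. Johnson and Kambites \cite{JK} treated $2\times2$ matrices, Shitov \cite{Shitov} represented every group of tropical matrices by monomial matrices, and Izhakian, Johnson and Kambites \cite{IJK} described the maximal subgroups in the finitary case. Aird \cite{Aird} repaired a proof in \cite{IJK}, and classified both the Sch\"utzenberger groups and the maximal subgroups with $-\infty$ allowed \cite[Theorems 6.3 and 7.8]{Aird}. He also gave a Sch\"utzenberger group of $16\times16$ matrices which is not a maximal subgroup in that dimension, and asked for the least dimension in which this can happen \cite[Question 7.13]{Aird}.

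This paper has two main results. The first extends both classifications to every $\Lambda$ (Theorems~\ref{thm:schutz} and~\ref{thm:max}). The arguments in \cite{Aird} use divisibility to split off the scalar matrices, and rationally independent real numbers to construct examples. Neither is available over $\Z$, and there the answer changes: the direct products $\R\times G$ are replaced by central extensions which need not split.

The second compares the two classes exactly (Theorem~\ref{thm:compare}). Let $f(n)$ be the least $N$ such that every Sch\"utzenberger group of $n\times n$ matrices is isomorphic to a maximal subgroup of $N\times N$ matrices. For every $\Lambda$, with or without $-\infty$, we prove that
\[ f(n)=n \quad (n\le 6),\qquad f(n)=2n\quad (n\ge7,\ n\ne10). \]
The remaining value is $f(10)=18$, except that it is $19$ when $-\infty$ is allowed and $\Lambda\times\Lambda\not\cong\Lambda$. Thus the answer to Aird's question is $7$ for both semirings.

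Our reduction to connected matrices of full rank, and the notion of a paired 2-closed group, are taken from \cite{Aird}. Related decompositions for modules over the real tropical semiring appear in \cite{JMT}. Over $\Z$, the symmetries of idempotent matrices are also studied as automorphisms of tiled orders \cite{HP}, and the cross differences of Section~\ref{sec:construct} are rectangular analogues of the structural invariants used there \cite[Proposition 2.14]{Babei}. Several of the pairs of actions in Section~\ref{sec:double} are familiar from arithmetically equivalent number fields \cite{BdS,dS}.

There are eight sections. After the preliminaries in Section~\ref{sec:prelim}, Section~\ref{sec:aut} describes the automorphism group of a full rank matrix, and Section~\ref{sec:construct} constructs matrices with a prescribed automorphism group. The classifications follow in Section~\ref{sec:class}. Sections~\ref{sec:small} and~\ref{sec:double} prove upper and lower bounds for the degrees of 2-closed actions, and Section~\ref{sec:compare} uses them to determine $f$.

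\section{Preliminaries}\label{sec:prelim}

We write $\cS_n$ and $\Alt(n)$ for the symmetric and alternating groups, $C_n$ and $D_n$ for the cyclic and dihedral groups of order $n$, and $F_{20}$ for $\AGL(1,5)$. The largest normal $p$-subgroup of a finite group $G$ is $O_p(G)$. The divisible hull $\Lambda\otimes_\Z\Q$, with its natural order, is $\Lb$.

\subsection{Tropical matrices}
The matrices of all sizes over $\T$ form a category. Two matrices are $\cR$-related when their columns have the same span, and $\cL$-related when their rows do. The relations $\cH$ and $\cD$ are the meet and join of $\cR$ and $\cL$. The \emph{Sch\"utzenberger group} $\Gamma_A$ consists of the permutations of the $\cH$-class $H_A$ induced by left multiplications. The Sch\"utzenberger groups of $M_{n\times m}(\T)$ are the $\Gamma_A$ with $A$ of size $n\times m$.

We use the following standard facts; see \cite[Chapter 2]{CP} and, for categories, \cite[Proposition 2.3]{Aird}. If $XA\in H_A$, then left multiplication by $X$ permutes $H_A$. The group $\Gamma_A$ is simply transitive on $H_A$, and up to isomorphism depends only on the $\cD$-class of $A$. This class contains an idempotent exactly when $A$ is \emph{regular}, that is, $A=AXA$ for some $X$. Up to isomorphism, the maximal subgroups of $M_n(\T)$ are the $\Gamma_A$ with $A\in M_n(\T)$ regular. The \emph{units} are the matrices with exactly one finite entry in each row and column.

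Suppose that $A$ is finitary, meaning that all its entries are finite. Each row and each column of a matrix in $H_A$ is either finitary or constantly $-\infty$, so all matrices in $H_A$ are finitary. Also, a finitary product $XA$, $AX$ or $AXA$ is unchanged when the entries $-\infty$ of $X$ are replaced by a sufficiently small element of $\Lambda$. Hence $H_A$, $\Gamma_A$ and the regularity of $A$ are the same over $\FT$ as over $\T$.

\subsection{Permutation groups}
Let a finite group $G$ act on finite sets $\Omega$ and $\Theta$, regarded as disjoint. Its orbits on $\Omega\times\Theta$ are called \emph{orbitals}.

\begin{definition}
The group $G$ is \emph{paired 2-closed} on $\Omega$ and $\Theta$ if both actions are faithful, and every element of $\cS_\Omega\times\cS_\Theta$ which maps each orbital to itself is induced by an element of $G$. It is \emph{2-closed} on $X$ if it is paired 2-closed on two copies of $X$.
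\end{definition}

The diagonal of $X\times X$ is a union of orbitals, so the second notion is the usual one of Wielandt \cite{Wielandt}. We say that $y\in\Theta$ \emph{separates} two points of $\Omega$ if they lie in different orbits of the stabiliser $G_y$, and likewise with the sets exchanged.

\begin{definition}
A \emph{character} of $G$ is a homomorphism $\chi\colon G\to\Lb/\Lambda$. It is \emph{admissible} on a $G$-set if it vanishes on every point stabiliser. Put
\[ \Lambda\times_\chi G=\{(\lambda,g)\in\Lb\times G : \lambda+\Lambda=\chi(g)\}. \]
Let $\mu(G,\chi)$ be the least size of a set on which $G$ is 2-closed and $\chi$ is admissible, and let $\mu(G)=\mu(G,0)$. In particular, $\mu(1)=0$.
\end{definition}

The group $\Lambda\times_\chi G$ is a central extension of $G$ by $\Lambda$, and its elements of finite order form the subgroup $\{0\}\times\ker\chi$. For $\chi=0$ it is $\Lambda\times G$.

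\begin{lemma}\label{lem:basic}
Let $G$ be a finite group.
\begin{enumerate}[(i)]
\item Suppose $G$ is paired 2-closed on $\Omega$ and $\Theta$. Then $G$ is 2-closed on $\Omega\sqcup\Theta$, and any two points of either set are separated by a point of the other. If $G\neq1$, it remains paired 2-closed when its fixed points are deleted.
\item A direct product of (paired) 2-closed groups is (paired) 2-closed on the disjoint unions of the given sets.
\item Suppose $G$ is 2-closed on $X$, and the orbit $\Delta$ is a fixed point or the image of another orbit under a $G$-map. Then $G$ is 2-closed on $X\setminus\Delta$.
\item Regular actions are 2-closed. If $G\le G_1\times G_2$ projects onto both factors, then $\mu(G)\le|G_1|+|G_2|$.
\item If $G$ is 2-closed and $\chi$ is admissible on $X$, then $\ker\chi$ is 2-closed on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
A permutation, or pair of permutations, which preserves the orbitals also preserves the orbits. This gives (ii), the first claim of (i), and the claims about fixed points. If $x,x'\in\Omega$ are not separated, their transposition, paired with the identity of $\Theta$, preserves the orbitals. This contradicts faithfulness on $\Theta$.

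For (iii), let $\pi\colon\Delta'\to\Delta$ be the $G$-map. Certainly $G$ is faithful on $X\setminus\Delta$. A permutation $\sigma$ preserving the orbitals there permutes the fibres of $\pi$, so extends to $X$ by $\sigma\pi=\pi\sigma$. The extension agrees with an element of $G$ on any two given points, and so lies in $G$.

The orbitals of a regular action are the graphs of the right multiplications, so only left multiplications preserve them. Thus a permutation of $G_1\sqcup G_2$ preserving the $G$-orbitals is given by some $(g_1,g_2)$. It sends the pair $(1,1)$ to $(g_1,g_2)$, which is therefore in $G$. This proves (iv).

Finally, a permutation preserving the orbitals of $\ker\chi$ lies in $G$ and preserves the orbits of $\ker\chi$. As $\ker\chi$ contains the point stabilisers, it contains this permutation.
\end{proof}

\section{Automorphisms of full rank matrices}\label{sec:aut}

In this section, we find the possible shapes of $\Gamma_A$. The first lemma is the analogue over $\Lambda$ of the reductions in \cite[Section 4]{Aird}, and rests on the uniqueness of tropical bases; compare \cite{BSS}.

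A matrix has \emph{full rank} if no row is in the span of the other rows and no column is in the span of the other columns. Deleting a redundant row or column, or duplicating a row or column, does not change the $\cD$-class. So every matrix with a finite entry is $\cD$-related to a full rank submatrix, and every matrix can be enlarged to any greater size within its $\cD$-class.

Call $A$ and $B$ \emph{equivalent} if $PA=BQ$ for some units $P,Q$. Let $\Aut(A)$ be the group of pairs of units with $PA=AQ$. Index the rows by $\Omega$ and the columns by $\Theta$. Then $\Aut(A)$ consists of the pairs $(g,w)$, with $g\in\cS_\Omega\times\cS_\Theta$ and $w\colon\Omega\sqcup\Theta\to\Lambda$, such that
\begin{equation}\label{eq:aut}
A_{gi,gj}=A_{i,j}+w(i)-w(j)\qquad(i\in\Omega,\ j\in\Theta).
\end{equation}
The product is $(g,w)(h,v)=(gh,v+w\circ h)$. Let $G(A)$ be the image of $\Aut(A)$ in $\cS_\Omega\times\cS_\Theta$.

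We call $A$ \emph{connected} if the bipartite graph joining $i$ to $j$ when $A_{i,j}\ne-\infty$ is connected. The components of this graph determine the \emph{blocks} of $A$. A block diagonal matrix has full rank exactly when all its blocks do.

\begin{lemma}\label{lem:units}
Let $A$ have full rank, with $h_\alpha$ blocks equivalent to $A_\alpha$ for $1\le\alpha\le z$, where the $A_\alpha$ are pairwise inequivalent. Then
\[ \Gamma_A\cong\Aut(A)\cong\prod_{\alpha=1}^z\bigl(\Aut(A_\alpha)\wr\cS_{h_\alpha}\bigr). \]
\end{lemma}
\begin{proof}
Let $a_j$ be the columns of $A$. Since $a_j$ is not in the span of the others,
\begin{equation}\label{eq:coef}
a_j=\bigoplus_l\nu_l\otimes a_l\quad\text{implies}\quad\nu_j=0.
\end{equation}
Indeed, $\nu_j\le0$ because $a_j$ has a finite entry, and if $\nu_j<0$ then the $j$-th term can be omitted.

Let $B\in H_A$ have columns $b_k$, and write $a_j=\bigoplus_k\lambda_k\otimes b_k$ and $b_k=\bigoplus_l\rho_{l,k}\otimes a_l$. By \eqref{eq:coef}, $\lambda_k+\rho_{j,k}=0$ for some $k$, and then $a_j\ge\lambda_k\otimes b_k\ge a_j$. So each column of $A$ is a multiple of a column of $B$. The matrices have the same size and no two columns of $A$ are proportional, so $B=AQ$ for a unit $Q$. Dually, $B=PA$ for a unit $P$.

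Conversely, $PA=AQ$ implies $PA\in H_A$. Left multiplication by $P$ therefore defines a homomorphism $\Aut(A)\to\Gamma_A$, which is onto by simple transitivity. It is injective, because $PA=A=AQ$ forces $P$ and $Q$ to be identity matrices. The second isomorphism holds because automorphisms permute the blocks, and can send one block to another exactly when the two are equivalent.
\end{proof}

\begin{proposition}\label{prop:connected}
Let $A$ be connected and of full rank, and put $G=G(A)$. Then $G$ is paired 2-closed on $\Omega$ and $\Theta$, and $\Aut(A)\cong\Lambda\times_\chi G$ for a character $\chi$ admissible on both sets. Here $\chi(g)$ is the mean of $w$ modulo $\Lambda$, for any $(g,w)\in\Aut(A)$.
\end{proposition}
\begin{proof}
By connectivity, the kernel of $\Aut(A)\to G$ consists of the pairs $(1,w)$ with $w$ constant. The mean $\delta(g,w)\in\Lb$ of the values of $w$ is a homomorphism on $\Aut(A)$, and identifies this kernel with $\Lambda$. So $\delta$ induces a character $\chi$, and $(g,w)\mapsto(\delta(g,w),g)$ is an isomorphism onto $\Lambda\times_\chi G$.

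The function $c_g=w-\delta(g,w)$ depends only on $g$, and $c_{hg}=c_g+c_h\circ g$. Averaging over $h$, we see that $p=|G|^{-1}\sum_hc_h$ satisfies $c_g=p-p\circ g$. If $g$ fixes $x$, then $\delta(g,w)=w(x)\in\Lambda$, so $\chi$ is admissible. Moreover, by \eqref{eq:aut}, the matrix
\[ B_{i,j}=A_{i,j}+p(i)-p(j) \]
over $\Lb\cup\{-\infty\}$ is constant on orbitals. If $g\in G$ fixes $\Omega$ pointwise, it follows that columns $j$ and $gj$ of $A$ are proportional, so $g=1$. Dually, $G$ is faithful on $\Theta$.

Let $g\in\cS_\Omega\times\cS_\Theta$ preserve the orbitals. Then it preserves $B$, so \eqref{eq:aut} holds with $w=p-p\circ g$. We have $w(i)-w(j)\in\Lambda$ whenever $A_{i,j}$ is finite. By connectivity, subtracting a constant from $w$ makes it $\Lambda$-valued. Hence $g\in G$.
\end{proof}

Call a square matrix $E$ \emph{standard} if $E_{i,i}=0$ and $E_{i,j}+E_{j,k}\le E_{i,k}$ for all $i,j,k$, and $E_{i,j}+E_{j,i}<0$ for all $i\ne j$.

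\begin{lemma}\label{lem:idem}
A standard matrix $E$ is an idempotent of full rank, and every element of $G(E)$ permutes the rows and the columns in the same way. Every regular $n\times n$ matrix with a finite entry is $\cD$-related to a standard matrix of size at most $n$, which is finitary if the given matrix is.
\end{lemma}
\begin{proof}
Clearly $E^2=E$. Suppose column $j$ is a combination of the other columns, with coefficients $\lambda_k$. Then $\lambda_k+E_{j,k}=0$ for some $k\ne j$, while $E_{k,j}\ge\lambda_k$. This contradicts $E_{j,k}+E_{k,j}<0$. The same applies to rows.

A cycle through distinct indices $i,j$ has weight at most $E_{i,j}+E_{j,i}<0$. So the identity is the unique permutation $\pi$ maximising $\sum_iE_{i,\pi i}$. By \eqref{eq:aut}, if $(\sigma,\tau)\in G(E)$, then replacing $\pi$ by $\tau\pi\sigma^{-1}$ changes all these sums by one constant. Thus $\sigma=\tau$.

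Finally, reduce the regular matrix to a full rank submatrix $A=AXA$, taking $X$ finitary if $A$ is. Then $E=AX$ is an idempotent $\cR$-related to $A$. Since $A=EA$, no row of $E$ is in the span of the others. The row version of \eqref{eq:coef}, applied to $E=E^2$, gives $E_{i,i}=0$. Idempotence gives the triangle inequalities, and $E_{i,j}+E_{j,i}=0$ would make rows $i$ and $j$ proportional.
\end{proof}

\section{Constructing matrices}\label{sec:construct}

In this section, we prove the converse of Proposition~\ref{prop:connected}. We first construct a rational matrix and then move it into $\Lambda$.

The \emph{cross differences} of a finitary matrix $A$ are
\[ [i,i';j,j']_A=A_{i,j}+A_{i',j'}-A_{i,j'}-A_{i',j}. \]
Equivalent matrices have the same set of cross differences. By \eqref{eq:aut}, a pair of permutations lies in $G(A)$ exactly when it preserves every cross difference.

Cross differences also detect full rank. The largest multiple of column $q$ lying below column $t$ has coefficient $\min_i(A_{i,t}-A_{i,q})$. Hence column $t$ is outside the span of the others if and only if there is a row $s$ such that, for every $q\ne t$, some $[s,i;t,q]_A$ is positive. The dual holds for rows. Say that $A$ \emph{follows} $M$ if each cross difference which is positive for $M$ is positive for $A$. Then a matrix which follows a full rank matrix has full rank.

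Given actions of $G$ on $\Omega$ and $\Theta$, a \emph{cell} is the product of an orbit in $\Omega$ and an orbit in $\Theta$. It is \emph{split} if it contains more than one orbital. If $G$ is paired 2-closed, separation shows that every orbit of size at least two is a side of a split cell. A matrix is \emph{invariant} if it is constant on orbitals.

\begin{lemma}\label{lem:rational}
Let $G\ne1$ be paired 2-closed on $\Omega$ and $\Theta$. After passing to suitable invariant subsets, $G$ is paired 2-closed without fixed points, and there is an invariant rational matrix of full rank.
\end{lemma}
\begin{proof}
Pass to invariant subsets of least total size on which $G$ is paired 2-closed. By Lemma~\ref{lem:basic}(i), there are no fixed points. Let $M$ equal $-1$ on each cell which is not split. On each split cell, give the orbitals distinct rational values, chosen so that the entries of the cell have maximum $0$ and mean $-1$. The rows of a cell are rearrangements of one another, as are its columns. Therefore every row and every column of $M$ has maximum $0$ and mean $-1$.

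We claim that the rows are distinct. Within an orbit this follows from separation. Suppose that points $x\in\Delta$ and $x'\in\Delta'$ of different orbits have equal rows. They then have the same stabiliser, so $\phi(gx)=gx'$ defines a $G$-bijection $\Delta\to\Delta'$ which matches equal rows. In particular, $G$ is faithful on $\Omega\setminus\Delta'$. Any pair $(\sigma,\tau)$ preserving the orbitals in $(\Omega\setminus\Delta')\times\Theta$ extends to $\Delta'$ by $\sigma\phi=\phi\sigma$. The extension preserves $M$ and the cells, and hence all orbitals. So $\Delta'$ could be deleted, contrary to minimality.

Suppose a row $r$ is a combination of other rows $r_k$. All rows have maximum $0$, so all coefficients are at most $0$ and one equals $0$. Thus $r_k\le r$ for some $k$, which is impossible for distinct rows with the same mean. The argument for columns is dual.
\end{proof}

\begin{lemma}\label{lem:transfer}
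Let $G$ be paired 2-closed on $\Omega$ and $\Theta$, and assume that either there are no fixed points, or $G=1$ and $|\Omega|=|\Theta|=3$. Let $\chi$ be admissible on both sets, and let $M_0$ be an invariant rational matrix of full rank. Then there are infinitely many pairwise inequivalent matrices $A$ over $\FT$ which follow $M_0$ and satisfy $\Aut(A)\cong\Lambda\times_\chi G$.
\end{lemma}
\begin{proof}
Let $V$ be the space of invariant rational matrices. Let $V_0$ be the subspace of those whose row and column sums are all zero. We first show that any $g\in\cS_\Omega\times\cS_\Theta$ fixing $V_0$ pointwise is in $G$. In the $3\times3$ case, this holds because $\cS_3\times\cS_3$ is faithful on $V_0$.

In the other case, let $O$ be an orbital in a split cell $C$. Then $V_0$ contains $1_O-(|O|/|C|)1_C$, where $1_O$ and $1_C$ are indicator matrices. So $g$ preserves $O$ and $C$. Every orbit is a side of a split cell, so $g$ also preserves the remaining cells. Hence $g\in G$.

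A matrix of the form $w(i)-w(j)$ with zero row and column sums vanishes. So if $N\in V_0$ and $g\in G(N)$, then $g$ fixes $N$. It follows that, for each $g\notin G$, the condition $g\in G(M)$ defines a proper subspace of $V$. Choose $M\in V$ outside these finitely many subspaces and close enough to $M_0$ to follow it. After rescaling, $M$ has integer entries, and $G(M)=G$.

Since $\chi$ is admissible, we may choose $p\colon\Omega\sqcup\Theta\to\Lb$ with $p(gx)-p(x)\in\chi(g)$ for all $g$ and $x$. The coset $p(i)-p(j)+\Lambda$ depends only on the orbital of $(i,j)$, so there is an invariant matrix $B$ with $B_{i,j}$ in this coset. Choose a positive $\varepsilon\in\Lambda$ with $|B_{i,j}|\le\varepsilon$ for all $i,j$. For an integer $k\ge9$, put
\[ A_{i,j}=kM_{i,j}\,\varepsilon+B_{i,j}-p(i)+p(j)\in\Lambda. \]
Each cross difference of $A$ is within $4\varepsilon$ of $k\varepsilon$ times the corresponding cross difference of $M$. Thus $A$ follows $M$. Moreover, unequal cross differences of $M$ remain unequal in $A$, so $G(A)\le G(M)=G$.

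Conversely, if $g\in G$ and $\lambda\in\chi(g)$, then $w=\lambda+p-p\circ g$ is $\Lambda$-valued, satisfies \eqref{eq:aut} and has mean $\lambda$. Proposition~\ref{prop:connected} now gives $\Aut(A)\cong\Lambda\times_\chi G$.

The largest cross difference $c$ of $M$ is positive, since $M$ has full rank and at least two columns. That of $A$ is within $4\varepsilon$ of $kc\varepsilon$. So the choices $k=9,18,27,\dots$ give inequivalent matrices.
\end{proof}

\begin{corollary}\label{cor:standard}
Let $G$ be 2-closed and $\chi$ admissible on a set of $r$ points, where $G\ne1$ or $r\ge3$. There are infinitely many pairwise inequivalent finitary standard matrices $E$ of size at most $r$ with $\Aut(E)\cong\Lambda\times_\chi G$.
\end{corollary}
\begin{proof}
Delete the fixed points if $G\neq1$, and keep three points if $G=1$. Apply Lemma~\ref{lem:transfer} with $M_0$ equal to $0$ on the diagonal and $-1$ elsewhere. This matrix is standard, and $[i,j;k,j]_{M_0}>0$ whenever $j\notin\{i,k\}$. For each resulting $A$, the equivalent matrix $E_{i,j}=A_{i,j}-A_{i,i}$ has zero diagonal and satisfies $E_{i,j}+E_{j,k}<E_{i,k}$ whenever $j\notin\{i,k\}$. So $E$ is standard.
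\end{proof}

\section{Classification of the Sch\"utzenberger groups and maximal subgroups}\label{sec:class}

We now assemble the classifications. The empty product is allowed, and corresponds to the matrices with no finite entry.

\begin{theorem}\label{thm:schutz}
A group is isomorphic to a Sch\"utzenberger group of $M_{n\times m}(\T)$ if and only if it is isomorphic to
\begin{equation}\label{eq:form}
\prod_{\alpha=1}^z\bigl((\Lambda\times_{\chi_\alpha}G_\alpha)\wr\cS_{h_\alpha}\bigr),
\end{equation}
where, for some positive integers $n_\alpha,m_\alpha,h_\alpha$,
\begin{enumerate}[(i)]
\item $\sum_\alpha h_\alpha n_\alpha\le n$ and $\sum_\alpha h_\alpha m_\alpha\le m$;
\item $G_\alpha$ is paired 2-closed on sets of sizes $n_\alpha$ and $m_\alpha$, on both of which $\chi_\alpha$ is admissible; and
\item among the $\alpha$ with $G_\alpha=1$, at most one has $\min(n_\alpha,m_\alpha)=1$ and at most two have $\min(n_\alpha,m_\alpha)\le2$.
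\end{enumerate}
\end{theorem}
\begin{proof}
Reduce a given matrix to full rank. Lemma~\ref{lem:units} and Proposition~\ref{prop:connected} give \eqref{eq:form}, (i) and (ii), where $A_\alpha$ has size $n_\alpha\times m_\alpha$.

For (iii), a full rank matrix with one row is equivalent to $(0)$. Non-zero columns of length two are ordered, up to scaling, by the difference of their entries, and a column lying between two others is in their span. So a full rank matrix with two rows has two columns. The same statements hold with rows and columns exchanged. If a $2\times2$ matrix $A$ is finitary, exchanging both its rows and its columns preserves its cross differences, so $G(A)\neq1$. Any other connected $2\times2$ matrix is equivalent to
\[ U=\begin{pmatrix}0&0\\-\infty&0\end{pmatrix}. \]
Since the $A_\alpha$ are inequivalent, (iii) follows.

Conversely, suppose the data are given. The matrices $(0)$ and $U$ are standard and have automorphism group $\Lambda$. By (iii), they suffice as blocks $A_\alpha$ for the indices with $G_\alpha=1$ and $\min(n_\alpha,m_\alpha)\le2$. For the other indices with $G_\alpha=1$ use Corollary~\ref{cor:standard} with $r=3$, and for $G_\alpha\ne1$ use Lemmas~\ref{lem:rational} and~\ref{lem:transfer}. These offer infinitely many choices, so the $A_\alpha$ can be taken pairwise inequivalent. Form the block diagonal matrix with $h_\alpha$ copies of each $A_\alpha$, apply Lemma~\ref{lem:units}, and enlarge the matrix to size $n\times m$.
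\end{proof}

\begin{theorem}\label{thm:max}
A group is isomorphic to a maximal subgroup of $M_n(\T)$ if and only if it is isomorphic to a group \eqref{eq:form} where, for some positive integers $n_\alpha,h_\alpha$,
\begin{enumerate}[(i)]
\item $\sum_\alpha h_\alpha n_\alpha\le n$;
\item $G_\alpha$ is 2-closed on a set of size $n_\alpha$ on which $\chi_\alpha$ is admissible; and
\item among the $\alpha$ with $G_\alpha=1$, at most one has $n_\alpha=1$ and at most two have $n_\alpha\le2$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:idem}, we may run the first half of the previous proof on a standard matrix. Its diagonal is finite, so its blocks are principal submatrices and are standard. Each $G_\alpha$ then acts in the same way on rows and columns, and so is 2-closed.

For the converse, take all blocks from $(0)$, $U$ and Corollary~\ref{cor:standard}. The block diagonal matrix is idempotent, so its enlargement to size $n\times n$ is regular.
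\end{proof}

When $\Lambda$ is divisible every character is zero, and for $\Lambda=\R$ we recover \cite[Theorems 6.3 and 7.8]{Aird}. A finitary matrix has a single block, and the blocks constructed above are finitary apart from $U$, which may then be replaced by $(0)$. This gives the finitary classification.

\begin{corollary}\label{cor:finitary}
Up to isomorphism, the Sch\"utzenberger groups of $M_{n\times m}(\FT)$ are the groups $\Lambda\times_\chi G$ with $G$ paired 2-closed, and $\chi$ admissible, on sets of at most $n$ and at most $m$ points. The maximal subgroups of $M_n(\FT)$ are the groups $\Lambda\times_\chi G$ with $\mu(G,\chi)\le n$.
\end{corollary}

\begin{corollary}
A group is isomorphic to a maximal subgroup of $M_n(\FT)$ for some $n$ if and only if it has a central subgroup of finite index isomorphic to $\Lambda$. For $\Lambda=\Z$, these are the semidirect products $K\rtimes\Z$ with $K$ finite.
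\end{corollary}
\begin{proof}
Necessity is clear. Suppose $\Lambda$ is central in $E$, with finite quotient $G$. The transfer $E\to\Lambda$, divided by $|G|$, is a homomorphism $E\to\Lb$ which is the identity on $\Lambda$. It identifies $E$ with some $\Lambda\times_\chi G$, and the regular action shows that $\mu(G,\chi)\le|G|$.

The quotient of $\Z\times_\chi G$ by $\ker\chi$ is infinite cyclic. Conversely, a non-zero subgroup of $\Z$ is central in $K\rtimes\Z$.
\end{proof}

For example, taking $G=\cS_3$ and $\chi$ of order two shows that the non-abelian group $C_3\rtimes\Z$ is a maximal subgroup of the $6\times6$ tropical integer matrices. It is not a direct product of $\Z$ with a finite group.

\section{Groups of small degree}\label{sec:small}

In this section, we bound $\mu(G,\chi)$ when $G$ is paired 2-closed on sets of at most six, or at most ten, points. We shall often use that a subgroup of $H\times C_2$ is isomorphic to $H_1$ or $H_1\times C_2$ for some $H_1\le H$.

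\begin{lemma}\label{lem:S5}
Let $G\le\cS_r$ with $r\le5$. Then $\mu(G)\le16$, and $\mu(G)\le r$ unless $G$ is isomorphic to $\Alt(4)$, $F_{20}$ or $\Alt(5)$. Also, $\mu(\Alt(4)\times C_2)\le6$.
\end{lemma}
\begin{proof}
Up to isomorphism, the other subgroups of $\cS_5$ are
\[ 1,\ C_2,\ C_3,\ C_4,\ C_5,\ D_8,\ D_{10},\ \cS_3,\ \cS_4,\ \cS_5,\ C_2\times C_2,\ C_2\times C_3,\ C_2\times\cS_3. \]
Each is 2-closed in its natural action of least degree. The group $\Alt(4)\times C_2\cong C_2\wr C_3$ is the automorphism group of a directed triangle with each vertex doubled, and $\mu(\Alt(4))\le12$ by the regular action.

A permutation of the ten 2-subsets of $\{1,\dots,5\}$ which preserves disjointness is induced by $\cS_5$. On these ten points, $F_{20}$ is the stabiliser in $\cS_5$ of the partition into a pentagon and its complement, and so is 2-closed. The twelve pentagons form two $\Alt(5)$-orbits, which odd permutations exchange. So $\Alt(5)$ is 2-closed on the 2-subsets together with one of these orbits.
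\end{proof}

\begin{lemma}\label{lem:fix}
Let $H$ be transitive on a set of size $p\in\{2,3,5\}$, and let $S\le H$ be intransitive. If $p=5$, assume also that $|H:S|=5$. Then $S$ fixes a point.
\end{lemma}
\begin{proof}
If not, then $p=5$ and $S$ has an orbit of size two. Its five $H$-translates are the edges of a pentagon, and $S$ fixes the vertex opposite this edge.
\end{proof}

Suppose $G$ is paired 2-closed on $\Omega$ and $\Theta$. An orbit in one of the sets is \emph{covered} if it is the image of an orbit in the other under a $G$-map. Thus an orbit in $\Omega$ is covered exactly when some $G_y$, with $y\in\Theta$, fixes one of its points. By Lemma~\ref{lem:basic}, $G$ is 2-closed on the set obtained from $\Omega\sqcup\Theta$ by deleting a covered orbit, or any number of covered orbits from one side.

\begin{lemma}\label{lem:orbits}
Let $G$ be paired 2-closed on $\Omega$ and $\Theta$, and let $\Delta\subseteq\Omega$ be an orbit.
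\begin{enumerate}[(i)]
\item If $|\Delta|\le3$, then $\Delta$ is covered.
\item If $y\in\Theta$ separates two points of $\Delta$, then $|Gy|$ and $|\Delta|$ are not coprime.
\item Suppose $|\Delta|=4$, $\Delta$ is not covered, and $y\in\Theta$ separates two points of $\Delta$. Then $G_y$ has two orbits of size two on $\Delta$. The number $k$ of $G$-translates of one of them divides $|Gy|$. If $G$ is 2-transitive on $\Delta$ then $k=6$; otherwise $G$ induces a 2-group on $\Delta$ and $k\in\{2,4\}$. If $k=2$, some two points of $\Delta$ are separated by no point of $Gy$.
\item Let $\chi\ne0$ be admissible on both sets, and let $G_0\ge\ker\chi$ have prime index $d$ in $G$. Then every $G$-orbit splits into $d$ orbits of $G_0$ of equal size. The orbit $\Delta$ is covered if its $G_0$-orbits have size at most three, or if all $G_0$-orbits in $\Omega\sqcup\Theta$ have size five.
\end{enumerate}
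The same holds with $\Omega$ and $\Theta$ exchanged.
\end{lemma}
\begin{proof}
Part (i) follows from separation and Lemma~\ref{lem:fix}. Part (ii) holds because $G$ is transitive on a product of orbits of coprime sizes. In (iii), the translates form a regular graph on four vertices, so $k\in\{2,4,6\}$. The transitive subgroups of $\cS_4$ are $\cS_4$, $\Alt(4)$ and certain 2-groups. If $k=2$, all points of $Gy$ give the same partition of $\Delta$.

In (iv), $G_0$ is normal and contains every point stabiliser, which gives the first claim. If $G_0$ fixes a point of $\Delta$, so does every $G_y$. Otherwise, choose $y$ separating two points in one $G_0$-orbit and apply Lemma~\ref{lem:fix} to $G_y\le G_0$.
\end{proof}

\begin{lemma}\label{lem:2p}
Let $p\in\{3,5\}$, and let $G$ act faithfully and transitively on non-isomorphic $G$-sets $\Omega$ and $\Theta$ of size $2p$. Suppose that any two points of either set are separated by a point of the other. Then $G$ embeds in $\cS_p\times C_2$.
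\end{lemma}
\begin{proof}
As the sets are not isomorphic, no $G_y$ with $y\in\Theta$ fixes a point of $\Omega$.

Suppose $G$ is 2-transitive on $\Omega$. Some $G_y$ has an orbit $B$ of size $k$ with $2\le k\le2p-2$. Consider the $2p$ sets $gB$, indexed by the points $gy\in\Theta$. Each pair of points lies in $k(k-1)/(2p-1)$ of them. This is not an integer, as $2p-1$ is a prime power. The only primitive groups of degree $6$ or $10$ which are not 2-transitive are $\Alt(5)$ and $\cS_5$ in degree $10$ \cite[Appendix B]{DM}, and these satisfy the conclusion. By symmetry, we may assume that both actions are imprimitive.

Suppose $\Omega$ has two blocks of imprimitivity $B_1,B_2$ of size $p$, with stabiliser $G_0$. Let $y$ separate two points of $B_1$. By Lemma~\ref{lem:fix}, $G_y\not\le G_0$, so $G_y$ exchanges the blocks. An element of order $p$ in $G_y$ would then make $G_y$ transitive on $\Omega$. Hence $p^2\nmid|G|$.

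The kernel of $G_0$ on $B_1$ acts faithfully on $B_2$, as a normal subgroup of a transitive group of degree $p$. If it were non-trivial, its order would be divisible by $p$, giving $p^2\mid|G|$. So $G_0$ is a transitive subgroup of $\cS_p$. It is not $C_p$, for then both actions of $G$ would be regular. Every other transitive subgroup of $\cS_p$ has exactly $p$ subgroups of index $p$, all conjugate. A point $x\in\Omega$ is therefore determined by its block and its stabiliser $G_x\le G_0$. Thus $G$ embeds in $\cS_p\times C_2$. The case where $\Theta$ has blocks of size $p$ is symmetric.

Finally, suppose both sets have blocks of size two. A transitive group of degree $p$ has no non-trivial normal 2-subgroup, so the kernel on either system of blocks is $K=O_2(G)$. If $K=1$, then $G\le\cS_p$. If $|K|=2$, then $K$ is generated by a central product of $p$ transpositions. This is an odd permutation, so $G\cong K\times G/K$, as required.

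Suppose $|K|>2$. For each block $B$, the kernel $K_B$ of $K$ on $B$ has index two in $K$. For the blocks in $\Omega$, these kernels are not all equal, since they intersect trivially. As $p$ is prime, they are pairwise distinct. Let $y$, lying in the block $B'$ of $\Theta$, separate the two points of a block $B$ of $\Omega$. Then $K_{B'}\le G_y$ fixes $B$ pointwise, so $K_{B'}=K_B$. Hence $G_y$ normalises $K_B$, and so stabilises $B$. It does not exchange the two points of $B$, so it fixes them, a contradiction.
\end{proof}

\begin{proposition}\label{prop:six}
Let $G$ be paired 2-closed, and $\chi$ admissible, on sets $\Omega$ and $\Theta$ of size at most six. Then $\mu(G,\chi)\le\min(|\Omega|,|\Theta|)$.
\end{proposition}
\begin{proof}
We may assume that $G\ne1$, that there are no fixed points, and that $|\Omega|\le|\Theta|$. If $\chi\ne0$, every orbit of $\Theta$ is covered by Lemma~\ref{lem:orbits}(iv), so $G$ is 2-closed on $\Omega$. So let $\chi=0$.

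If $|\Omega|\le5$, then by Lemma~\ref{lem:S5} we need only exclude $\Alt(4)$, $F_{20}$ and $\Alt(5)$, acting naturally on $\Omega$. In these cases, either $\Theta\cong\Omega$, or $G=\Alt(4)$ and $\Theta$ is the set of 2-subsets of $\Omega$, or $G=\Alt(5)$ and $\Theta$ is an orbit of size six. The last possibility contradicts Lemma~\ref{lem:orbits}(ii). In the others, the whole of $\cS_\Omega$ preserves the orbitals, again a contradiction.

Let $|\Omega|=|\Theta|=6$. If all orbits of one set are covered, then $G$ is 2-closed on the other. Otherwise each set is transitive or has orbits of sizes $4$ and $2$. If the latter occurs, then $G\le\cS_4\times C_2$ has a subgroup of index two. So $G\not\cong\Alt(4)$, and Lemma~\ref{lem:S5} gives $\mu(G)\le6$. If both sets are transitive, then $G\le\cS_3\times C_2$ by Lemma~\ref{lem:2p}, so $\mu(G)\le5$.
\end{proof}

\begin{proposition}\label{prop:ten}
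Let $G$ be paired 2-closed, and $\chi$ admissible, on sets $\Omega$ and $\Theta$ of size at most ten. Then $\mu(G,\chi)\le18$.
\end{proposition}
\begin{proof}
We may assume that $G\ne1$ and that there are no fixed points. We are done if $|\Omega|+|\Theta|\le18$ or if some orbit is covered, so assume neither holds. Then one of the sets has ten points, and the orbit sizes in each set are $(10)$, $(6,4)$, $(5,5)$, $(9)$ or $(5,4)$. Type $(9)$ is impossible, since the other set would have an orbit of size coprime to $9$. Lemma~\ref{lem:orbits}(iv) now shows that $\chi=0$.

Suppose there is an orbit $\Delta$ of size five, say in $\Omega$, and let $y$ separate two of its points. Then $G_y$ has orbits of sizes two and three on $\Delta$, and $|Gy|\in\{5,10\}$. By Lemma~\ref{lem:fix}, the stabiliser of the smaller orbit does not have index five. So it equals $G_y$, and $\Theta=Gy$ is the set of 2-subsets of $\Delta$. Thus $G\le\cS_5$ and $\mu(G)\le16$.

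If both sets are transitive, then $G\le\cS_5\times C_2$ by Lemma~\ref{lem:2p}, and $\mu(G)\le16+2$. By Lemma~\ref{lem:orbits}(iii), an orbit of size ten cannot separate all the points in an orbit of size four. It remains to treat $\Omega=\Omega_6\sqcup\Omega_4$ and $\Theta=\Theta_6\sqcup\Theta_4$, where the subscripts give the orbit sizes.

\emph{Case 1: $G$ is 2-transitive on $\Omega_4$ or on $\Theta_4$, say on $\Omega_4$.} By Lemma~\ref{lem:orbits}(iii), $\Theta_6$ is the set of 2-subsets of $\Omega_4$, and $G$ is transitive on $X=\Omega_4\times\Theta_4$. So the points of $\Theta_4$ are separated by $\Omega_6$ alone. By the same lemma, $G$ is 2-transitive on $\Theta_4$, and $\Omega_6$ is the set of 2-subsets of $\Theta_4$.

We claim that $G$ is 2-closed on $X$, so that $\mu(G)\le16$. A permutation $\sigma$ preserving the orbitals in $X\times X$ acts coordinatewise, and so acts on $\Omega$ and $\Theta$. It preserves the orbital $\Omega_4\times\Theta_4$. It also preserves the orbitals in $\Omega_4\times\Theta_6$ and $\Omega_6\times\Theta_4$, which are incidence and non-incidence. An element of $\Omega_6\times\Theta_6$ is specified by two points of $X$, on which $\sigma$ agrees with an element of $G$. So $\sigma$ preserves every orbital in $\Omega\times\Theta$, and lies in $G$.

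\emph{Case 2: $G$ induces 2-groups on $\Omega_4$ and $\Theta_4$.} Let $N$ be generated by the elements of odd order in $G$. It acts trivially on $\Omega_4$ and $\Theta_4$. Since $G/N$ is a 2-group, the other $N$-orbits have size three or six. Two points of an $N$-orbit in $\Omega_6$ can only be separated by $\Theta_6$, and vice versa.

If $N$ is transitive on both $\Omega_6$ and $\Theta_6$, then these sets separate each other, and so $G$ has the same kernel on both. By Lemma~\ref{lem:2p}, the induced group embeds in $\cS_3\times C_2$. Then $N$ induces a group of order at most three, a contradiction.

We may thus assume that $N$ has two orbits $B_1,B_2$ on $\Omega_6$, with stabiliser $G_0$ in $G$. As $N$ is faithful on $\Omega_6$, it is a 3-group. Let $y\in\Theta_6$ separate two points of $B_1$. Then $G_y\cap G_0$ fixes a point of $B_1$. Since $\Omega_6$ is not covered, $G_y$ exchanges $B_1$ and $B_2$. So $N_y$ fixes a point in each, whence $N_y=1$ and $|N|=3$.

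The stabiliser of a point of $\Omega_6$ is now $S\cap G_0$ for some Sylow 2-subgroup $S$. So $G$ is faithful on $G/S\sqcup G/G_0\sqcup\Omega_4$, and embeds in $\cS_3\times C_2\times D_8$. By Lemma~\ref{lem:basic}(ii) and (iv), $\mu(G)\le6+2+8$.
\end{proof}

\section{Groups whose degree doubles}\label{sec:double}

In this section, we construct, for every $n\ge7$ other than $10$, a group $G$ which is paired 2-closed on two sets of size $n$ and has $\mu(G)=2n$. The basic examples are
\[ W_7=\PSL(3,2),\quad W_8=\GL(2,3),\quad W_{11}=\PSL(2,11), \]
\[ W_{12}=\GL(2,5)/\{\pm1\},\quad W_{13}=\PSL(3,3),\quad W_{17}=W_8\times W_9, \]
where $W_9$ is the group of the $54$ permutations
\[ (x,a)\mapsto(\pm x+s,\ a+tx+c)\qquad(s,t,c\in\F_3) \]
of $\F_3^2$. Here $O_2(W_9)=1$, and $P=O_3(W_9)$ is non-abelian of order $27$. The centre of $P$ is generated by $z_9\colon(x,a)\mapsto(x,a+1)$, which is central in $W_9$.

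For $q\in\{3,5\}$, we have $W_{2q+2}=\GL(2,q)/Q$, where $Q$ is the group of square scalars. Its centre is generated by the involution $z=z_{2q+2}$ given by a non-square scalar. The group acts on the $2q+2$ non-zero vectors modulo $Q$, and on the $2q+2$ non-zero linear forms modulo $Q$. We call these the two \emph{linear actions}. In each, it is transitive on ordered pairs of points from different $\langle z\rangle$-orbits. The image of the upper triangular matrices is isomorphic to $\langle z\rangle\times\AGL(1,q)$. It contains exactly two complements to $\langle z\rangle$, and these are point stabilisers in the two linear actions.

\begin{lemma}\label{lem:Wpaired}
Each $W_r$ is paired 2-closed on two sets of size $r$.
\end{lemma}
\begin{proof}
It suffices to find faithful actions on $\Omega$ and $\Theta$, and a colouring of $\Omega\times\Theta$, such that $W_r$ is the full colour-preserving group. For $r=7,11,13$, take the incidence relations of the Fano plane, the Paley $2$-$(11,5,2)$ design and the projective plane of order three. Their automorphism groups are $W_7$, $W_{11}$ and $W_{13}$ \cite{BJL}.

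For $r=2q+2$, use the linear actions. Colour a vector $v$ and a form $\ell$ by $\eta(\ell(v))$, where $\eta$ is the quadratic character. Put $v_\infty=(1,0)$, $v_x=(x,1)$, $\ell_\infty(a,b)=b$ and $\ell_x(a,b)=a-xb$. The pairs of colour $0$ show that a colour-preserving pair $(\sigma,\tau)$ induces a single permutation $\pi$ of the projective line. As $\PGL(2,q)$ is 3-transitive, after multiplying by an element of $W_r$ we may assume that $\pi$ fixes $\infty,0,1$ and $\sigma$ fixes $v_\infty$.

Then $\tau\ell_y=\ell_{\pi y}$ for $y\in\F_q$. Writing $\tau\ell_\infty=z^e\ell_\infty$, we get $\sigma v_x=z^ev_{\pi x}$ for $x\in\F_q$. So $\eta(x-y)=(-1)^e\eta(\pi x-\pi y)$, and taking $x=1$, $y=0$ shows that $e$ is even. If $q=3$, then clearly $\pi=1$. If $q=5$, then $\pi$ is an automorphism of a pentagon fixing two adjacent vertices, so again $\pi=1$. Thus $(\sigma,\tau)$ is the identity.

For $r=9$, let $\Omega=\F_3^2$ and let $\Theta$ be the set of graphs of affine functions $\ell\colon\F_3\to\F_3$. Colour $((x,a),\ell)$ by $a-\ell(x)$. The point $z_9(x,a)$ is the only one whose colours all exceed those of $(x,a)$ by one. So, for a colour-preserving $(\sigma,\tau)$, the permutation $\sigma$ commutes with $z_9$, and $\sigma(x,a)=(\pi x,a+\phi(x))$. Every permutation $\pi$ of $\F_3$ is affine, and $\phi$ is affine because $\sigma$ maps the graph of $0$ into $\Theta$. So $\sigma\in W_9$, and it determines $\tau$.

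The case $r=17$ follows from Lemma~\ref{lem:basic}(ii).
\end{proof}

The next observation is in the spirit of Wielandt's dissection theorem \cite{Wielandt}.

\begin{lemma}\label{lem:rotate}
Let $G$ be 2-closed on $X$, let $z\in G$, and let $B$ be a $\langle z\rangle$-orbit. Suppose that, for all $y\notin B$, the set $B$ lies in one $G_y$-orbit. Then $G$ contains the permutation which acts as $z$ on $B$ and fixes all other points.
\end{lemma}
\begin{proof}
This permutation agrees with an element of $G$ on any two given points.
\end{proof}

\begin{lemma}\label{lem:Wmu}
For each $W_r$, we have $\mu(W_r)=2r$.
\end{lemma}
\begin{proof}
The upper bound follows from Lemma~\ref{lem:Wpaired}. Suppose $G=W_r$ is 2-closed on a set $X$ with $|X|<2r$.

\emph{The cases $r=7,11,13$.} The non-trivial transitive actions of $G$ of degree less than $2r$ have degrees $7,8$; $11,12$; and $13$ respectively, and all are 2-transitive \cite{Atlas}. So $X$ has just one non-trivial orbit, and the full symmetric group on it preserves the orbitals. This is a contradiction.

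\emph{The cases $r=8,9,17$.} Let $X_8$ and $X_9$ be the sets of points moved by $z_8$ and $z_9$, when these elements are present. The quaternion group $O_2(W_8)$ is semiregular on $X_8$, and the orbits of $P$ on $X_9$ have size $9$ or $27$. When both are present, $|X_8\cap X_9|$ is therefore divisible by $72$, so $X_8$ and $X_9$ are disjoint. Hence, in all three cases, $|X_8|=8$ or $|X_9|=9$.

Suppose $|X_8|=8$. A point stabiliser in $W_8$ has order six and does not contain $z_8$. It normalises a subgroup of order three, so is conjugate to a group of upper triangular matrices. The action of $W_8$ on $X_8$ is thus linear. Points outside $X_8$ are fixed by $z_8$, so Lemma~\ref{lem:rotate} applies to each of the four $\langle z_8\rangle$-orbits in $X_8$. It gives a normal subgroup $C_2^4$ of $G$, whereas $|O_2(G)|=8$.

Suppose $|X_9|=9$, and let $y\in X_9$. The group $P_y\langle z_9\rangle$ is normal in $P$, so its orbits on $X_9$ are the three $\langle z_9\rangle$-orbits. The group $P_y$ has order three and is not normal in $P$, so it fixes only one of these orbits pointwise, and is transitive on the other two. Lemma~\ref{lem:rotate} now gives a normal subgroup $C_3^3$ of $G$, whereas $O_3(G)=P$ is non-abelian of order $27$.

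\emph{The case $r=12$.} Let $z=z_{12}$. The determinant maps $G$ onto $\F_5^\times$, with kernel $N\cong\Alt(5)$, and $\det z=-1$. Also $G/\langle z\rangle\cong\cS_5$, where the odd elements are those whose determinant has order four.

Let $G/S$ be an orbit moved by $z$. Then $S$ embeds in $\cS_5$ and $|S|\ge11$. Any preimage of a transposition squares to $z$, so the image of $S$ contains no transposition. It is therefore $\Alt(4)$, $\Alt(5)$ or $F_{20}$. In the first two cases $S\le N$, because $S$ has no subgroup of index two. In the last, $S$ is a stabiliser in a linear action. So each orbit moved by $z$ is $G/\!\Alt(4)$, of size $20$, or $G/N$, of size $4$, or a linear orbit, of size $12$.

Suppose there is a linear orbit $\Delta$. The stabiliser of a point outside $\Delta$ contains $z$ or $N$, and $N$ is transitive on $\Delta$. Lemma~\ref{lem:rotate} gives a subgroup $C_2^6$, which is impossible as $|G|=240$.

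Otherwise $X$ contains $G/\!\Alt(4)$ or $G/N$. So an element of $G$ preserving every $N$-orbit lies in $N$, and hence $N$ is 2-closed on $X$. Let $Y$ be the set of points moved by $N$. The group $N$ has just one transitive action of each of the coprime degrees $5$ and $6$, and both are 2-transitive. If all $N$-orbits in $Y$ had these sizes, then $\cS_5$ or $\cS_6$, acting diagonally on the orbits of one size, would preserve the $N$-orbitals. So some $N$-orbit has at least ten points.

This excludes $G/\!\Alt(4)$, whose $N$-orbits have size five. Thus $G/N$ occurs and $|Y|\le19$. Every $N$-orbit in $Y$ has at least five points, so each $G$-orbit in $Y$ is a single $N$-orbit. Points outside $Y$ are fixed by $N$. Hence, for any $g\in G$, the permutation acting as $g$ on $Y$ and trivially elsewhere preserves the $G$-orbitals. It lies in $G$, and so in $N$, since it fixes $G/N$ pointwise. Therefore $G=N\times C$, where $C$ is the kernel of $G$ on $Y$. But $C$ centralises $N$, so $C\le\langle z\rangle$, whereas $|G:N|=4$.
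\end{proof}

\begin{lemma}\label{lem:add}
Let $H$ be a finite group of order prime to $7$ with no direct factor of order two, and let $T=W_7$. Then $\mu(H\times T^k)\ge\mu(H)+14k$ for all $k\ge0$.
\end{lemma}
\begin{proof}
We first show by induction that a faithful transitive action of $T^j$ has degree at least $7^j$. The other factors permute the orbits of the first factor transitively, with kernel a product of $i$ factors, say. This kernel centralises the first factor and acts faithfully, hence semiregularly, on each of its orbits. So these orbits have size at least $\max(7,168^i)\ge7^{i+1}$. By induction, there are at least $7^{j-1-i}$ of them.

Now let $G=H\times T^k$ be 2-closed on $X$. A permutation preserving the $H$-orbitals lies in $G$. It also centralises $T^k$, because the graph of an element of $T^k$ is a union of $H$-orbitals. So it lies in $H$, and $H$ is 2-closed on $X$.

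Each $G$-orbit $\Delta$ consists of $b(\Delta)$ isomorphic $H$-orbits, of size $a(\Delta)$. Take a minimal $H$-invariant subset of $X$ on which $H$ is 2-closed. By Lemma~\ref{lem:basic}(iii), it has no fixed point and at most one $H$-orbit from each $\Delta$. Nor does it have an orbit of size two. Such an orbit would not be the image of another, so all other point stabilisers would be transitive on it. Its transposition would then lie in $H$ and generate a direct factor.

Put $s(\Delta)=|\Delta|-a(\Delta)$ if $a(\Delta)\ge3$, and $s(\Delta)=|\Delta|$ otherwise. We have shown that
\[ |X|\ge\mu(H)+\sum_\Delta s(\Delta). \]

Suppose $j\ge1$ of the factors $T$ act non-trivially on $\Delta$. None of them preserves every $H$-orbit in $\Delta$. Otherwise it would act semiregularly on these orbits, whose size is prime to $7$, and so trivially. Hence $b(\Delta)\ge7^j$. It follows that $s(\Delta)\ge7^j$, and that $s(\Delta)\ge18$ if $a(\Delta)\ge3$.

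Share $s(\Delta)$ equally among these $j$ factors. Every share is at least $7$, and is at least $14$ unless $j=1$ and $|\Delta|<14$. If some factor receives less than $14$ in total, it therefore moves just one $G$-orbit $\Delta$, and $|\Delta|<14$. It is then 2-transitive on $\Delta$, with $|\Delta|\in\{7,8\}$. So $\cS_\Delta$ preserves the $G$-orbitals, and $\cS_\Delta\le G$. This is impossible, as $T$ is not normal in $\cS_\Delta$. Thus $\sum_\Delta s(\Delta)\ge14k$.
\end{proof}

\begin{proposition}\label{prop:double}
For every $n\ge7$ with $n\ne10$, there is a group $G$ which is paired 2-closed on two sets of size $n$ and has $\mu(G)=2n$.
\end{proposition}
\begin{proof}
Write $n=r+7k$ with $r\in\{0,8,9,11,12,13,17\}$ and $k\ge0$. Put $W_0=1$ and $G=W_r\times W_7^k$. The order of $W_r$ is prime to $7$. Every central involution of $W_r$ is a square, so $W_r$ has no direct factor of order two. Now apply Lemmas~\ref{lem:basic}, \ref{lem:Wpaired}, \ref{lem:Wmu} and~\ref{lem:add}.
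\end{proof}

\section{Comparison of the two classes}\label{sec:compare}

For $\K\in\{\T,\FT\}$, let $f_\K(n)$ be the least $N\in\N$ such that every Sch\"utzenberger group of $M_n(\K)$ is isomorphic to a maximal subgroup of $M_N(\K)$. In this section, we determine $f_\K$. Since a group may have several descriptions of the form \eqref{eq:form}, we need the following lemma.

\begin{lemma}\label{lem:torsion}
Let $G$ be finite and $k\ge1$. Suppose $\Lambda^k\times G$ is isomorphic to a maximal subgroup of $M_N(\K)$, described as in Theorem~\ref{thm:max}. Then every $h_\alpha$ is $1$, $G\cong\prod_\alpha\ker\chi_\alpha$, and $\mu(G)\le N$.
\end{lemma}
\begin{proof}
The centre of $\Lambda^k\times G$ has finite index. If some $h_\alpha\ge2$, a transposition in $\cS_{h_\alpha}$ has infinitely many conjugates, which is a contradiction. Comparing elements of finite order gives the second claim. The third follows from Lemma~\ref{lem:basic}(ii) and (v).
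\end{proof}

\begin{theorem}\label{thm:compare}
Let $\K$ be $\T$ or $\FT$. Every Sch\"utzenberger group of $M_{n\times m}(\K)$ is isomorphic to a maximal subgroup of $M_{n+m}(\K)$. Moreover,
\[ f_\K(n)=\begin{cases}
n&\text{if } n\le6,\\
2n&\text{if } n\ge7\text{ and }n\ne10,\\
18&\text{if } n=10,\text{ and }\K=\FT\text{ or }\Lambda\times\Lambda\cong\Lambda,\\
19&\text{if } n=10,\ \K=\T\text{ and }\Lambda\times\Lambda\not\cong\Lambda.
\end{cases} \]
\end{theorem}
\begin{proof}
Describe a Sch\"utzenberger group as in Theorem~\ref{thm:schutz}, with $z=h_1=1$ in the finitary case. Put $c_\alpha=\mu(G_\alpha,\chi_\alpha)$ if $G_\alpha\ne1$, and $c_\alpha=\min(n_\alpha,m_\alpha)$ otherwise. By Theorem~\ref{thm:max} and Corollary~\ref{cor:finitary}, the group occurs as a maximal subgroup of $M_N(\K)$ whenever $N\ge c:=\sum_\alpha h_\alpha c_\alpha$.

By Lemma~\ref{lem:basic}(i), $c_\alpha\le n_\alpha+m_\alpha$. This proves the first statement and gives $f_\K(n)\le2n$. Proposition~\ref{prop:six} gives $f_\K(n)\le n$ for $n\le6$, and Proposition~\ref{prop:ten} gives $f_{\FT}(10)\le18$.

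For the lower bounds, note that $\Lambda\times G$ is a Sch\"utzenberger group of $M_n(\K)$ whenever $G$ is paired 2-closed on two sets of size at most $n$. Lemma~\ref{lem:torsion} then gives $f_\K(n)\ge\mu(G)$. Take $G=\cS_n$ for $2\le n\le6$, take $G=W_9$ for $n=10$, and use Proposition~\ref{prop:double} for the other $n\ge7$. The case $n=1$ is trivial.

It remains to find $f_{\T}(10)$. Count the index $\alpha$ as $h_\alpha$ blocks of size $n_\alpha\times m_\alpha$. If there is at most one block, then $c\le18$ by Proposition~\ref{prop:ten}. In general, $c\le20-\sum_\alpha h_\alpha(n_\alpha+m_\alpha-c_\alpha)$.

Every permutation group of degree at most three is 2-closed. So a block with $\min(n_\alpha,m_\alpha)\le3$ contributes at least $\max(n_\alpha,m_\alpha)$ to this sum. If two blocks have all sides at least four, their sides are at most six, and each contributes at least four by Proposition~\ref{prop:six}. Hence $c\le18$ unless there are exactly two blocks, one of which is $1\times1$.

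In that case $c\le19$, and the group is $\Lambda\times(\Lambda\times_\chi G)$ with $\mu(G,\chi)\le18$. An isomorphism $\Lambda\times\Lambda\cong\Lambda$, extended to divisible hulls, identifies this group with $\Lambda\times_{\chi'}G$, where $\ker\chi'=\ker\chi$. So $f_{\T}(10)\le19$ always, and $f_{\T}(10)=18$ if $\Lambda\times\Lambda\cong\Lambda$.

Conversely, suppose $f_{\T}(10)=18$. The group $E=\Lambda\times\Lambda\times W_9$ is a Sch\"utzenberger group of $M_{10}(\T)$, and so occurs as a maximal subgroup of $M_{18}(\T)$. The group $W_9$ is directly indecomposable, since $P$ has cyclic centre and $O_2(W_9)=1$. By Lemma~\ref{lem:torsion}, some $\ker\chi_\alpha$ is isomorphic to $W_9$. Then $n_\alpha\ge18$, by Lemmas~\ref{lem:basic}(v) and~\ref{lem:Wmu}, so there is only one factor. Thus $E\cong\Lambda\times_\chi G$, where $G$ is 2-closed and $\chi$ is admissible on $18$ points, and $K=\ker\chi\cong W_9$.

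As $E$ is the product of its torsion subgroup and its centre, $G=KZ(G)$. Each $G$-orbit therefore consists of $|\chi(G)|$ isomorphic $K$-orbits. By Lemma~\ref{lem:basic}(iii) and (v), $18=\mu(K)\le18/|\chi(G)|$. So $\chi=0$ and $E\cong\Lambda\times W_9$. Factoring out the torsion subgroups gives $\Lambda\times\Lambda\cong\Lambda$.
\end{proof}

The exceptional value is $18$ for $\Lambda=\R$, since $\R\times\R\cong\R$ as vector spaces over $\Q$. For matrices with $-\infty$ over $\Z$ or $\Q$, it is $19$. We obtain the answer to \cite[Question 7.13]{Aird}, over every $\Lambda$.

\begin{corollary}
Let $\K$ be $\T$ or $\FT$. Up to isomorphism, the Sch\"utzenberger groups and the maximal subgroups of $M_n(\K)$ coincide if and only if $n\le6$. The group $\Lambda\times\PSL(3,2)$ is a Sch\"utzenberger group of $M_7(\K)$, and is isomorphic to a maximal subgroup of $M_N(\K)$ if and only if $N\ge14$.
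\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:compare}. The second follows from Corollary~\ref{cor:finitary} and Lemmas~\ref{lem:Wpaired}, \ref{lem:Wmu} and~\ref{lem:torsion}.
\end{proof}

Theorem~\ref{thm:compare} gives the exact dimension for square matrices, but only an upper bound for rectangular ones.

\begin{question}
For which $n\ne m$ is there a Sch\"utzenberger group of $M_{n\times m}(\FT)$ which is not isomorphic to a maximal subgroup of $M_{n+m-1}(\FT)$?
\end{question}

\end{document}
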